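\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\labelenumi}{{\rm\roman{enumi})}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title{Invariants and moduli of weighted hypersurfaces over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

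\begin{document}
\maketitle

\begin{abstract}
We prove that the quasi-smooth hypersurfaces of a given Cartier degree in an arbitrary weighted projective space, other than linear cones, have an affine moduli space of finite type over $\Z$. The group of coordinate changes is not reductive, and in small characteristics its unipotent radical cannot be removed by a normal form. We replace normal forms by finite flat slices, whose existence follows from the behavior of a hypersurface along the orbifold strata. The same slices show that the invariants of hyperelliptic curves, double covers and Weierstrass fibrations are finitely generated over $\Z$. This gives projective moduli spaces and a numerical stability criterion in all characteristics, including $2$ and $3$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $x_0,\ldots,x_n$ be variables of positive weights $a_0,\ldots,a_n$. Throughout, $d$ is an integer with
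\begin{equation}\label{degreeeq}
 a_i\mid d\quad\text{and}\quad a_i<d\qquad\text{for all }i.
\end{equation}
The first condition makes the hypersurfaces of degree $d$ in $\P(a_0,\ldots,a_n)$ Cartier divisors, and the second one excludes linear cones. Let $V$ be the affine space over $\Z$ of forms of weighted degree $d$. A form $f$ over an algebraically closed field is \emph{quasi-smooth} if $f$ and its partial derivatives have no common zero other than the origin. The quasi-smooth forms make up an open subscheme $W$ of $V$. The group scheme $G$ of graded automorphisms of $\Z[x_0,\ldots,x_n]$ acts on $W$, and the problem considered here is to construct the quotient.

If all weights are equal, then $G=\GL(n+1)$, and the quotient is provided by the geometric invariant theory of Mumford \cite{GIT} and Seshadri \cite{Seshadri}. In general $G$ has a unipotent radical $U$, and this theory does not apply. Batyrev and Cox \cite[Sect.~13]{BC} pointed out the difficulty for ample hypersurfaces in toric varieties, and worked instead with the quotient of an unspecified open subset. Weighted hypersurfaces have since been a test case for non-reductive invariant theory; see \cite{Kirwan} and \cite{BDHK}. The closest result known to us is due to Bunnett \cite{Bunnett}. Working over $\C$, he constructs a quasi-projective moduli space of quasi-smooth hypersurfaces, provided that the weighted projective space satisfies a condition on stabilizers in $U$. Our first theorem has no condition on the weights or on the characteristic.

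\begin{theorem}\label{maintheorem}
Assume \eqref{degreeeq}.
\begin{enumerate}
 \item The ring $\OO(W)^G$ is finitely generated over $\Z$. Let $M$ be its spectrum. For every algebraically closed field $k$ the map $W(k)\to M(k)$ is surjective, and two forms have the same image if and only if the closures of their orbits in $W_k$ meet.
 \item Suppose that $a_i+a_j<d$ for all $i\neq j$. Then all stabilizers are finite, the stack $[W/G]$ is separated over $\Z$, and the affine scheme $M$ is its coarse moduli space. In particular $M(k)=W(k)/G(k)$.
\end{enumerate}
\end{theorem}

The hypothesis in ii) fails only if two of the weights are equal to $d/2$, as they are for quadrics. Table~\ref{examplestable} lists some families to which ii) applies.

\begin{table}[ht]
\caption{Some families covered by Theorem~\ref{maintheorem} ii).}\label{examplestable}
\medskip\centering
\begin{tabular}{ccl}
\toprule
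weights&$d$&hypersurfaces\\
\midrule
$(1,1,g+1)$&$2g+2$&hyperelliptic curves of genus $g\geq2$\\
$(1,1,1,2)$&$4$&del Pezzo surfaces of degree $2$\\
$(1,1,2,3)$&$6$&del Pezzo surfaces of degree $1$\\
$(1,1,1,3)$&$6$&K3 double planes\\
$(1,1,2e,3e)$&$6e$&Weierstrass fibrations over $\P^1$, with the section contracted\\
$(1,1,2,2,6)$&$12$&Calabi--Yau threefolds\\
$(1,1,2,8,12)$&$24$&Calabi--Yau threefolds\\
\bottomrule
\end{tabular}
\end{table}

The method also applies to singular equations. Let $m\geq1$, and consider double covers of $\P^m$ and Weierstrass fibrations over $\P^m$, given by
\begin{align}
 y^2+c_1y&=c_2&&(e\geq2),\label{doubleeq}\\
 y^2+c_1xy+c_3y&=x^3+c_2x^2+c_4x+c_6&&(e\geq1).\label{weiereq}
\end{align}
Here $c_i$ is a form of degree $ie$ on $\P^m$. Let $N$ be the group of substitutions $y\mapsto y+u_1$ in the first case, and $x\mapsto x+u_2$, $y\mapsto y+u_1x+u_3$ in the second, where $u_i$ is a form of degree $ie$.

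\begin{theorem}\label{secondtheorem}
For each of the families \eqref{doubleeq} and \eqref{weiereq}, the ring $I$ of integral polynomial invariants of $N\rtimes\SL(m+1)$ is finitely generated. The scheme $\Proj I$ is flat and projective over $\Z$. It separates the isomorphism classes of stable equations in every characteristic, and the quasi-smooth equations are stable.

For $m=1$, an equation fails to be semistable (resp.\ stable) if and only if, after a substitution from $N$, there is a point of $\P^1$ at which every $c_i$ vanishes to order $>ie/2$ (resp.\ $\geq ie/2$).
\end{theorem}

Stability is defined in Sect.~\ref{projectivesec}, where we prove a more general statement. Once $2$, respectively $6$, is inverted, one can complete the square and the cube, and Theorem~\ref{secondtheorem} becomes classical. For \eqref{weiereq} and $m=1$ one then recovers the construction of Miranda \cite{Miranda}. The integral invariants of curves of genus $2$ go back to Igusa \cite{Igusa}.

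We now describe the proof. Let $N$ be the subgroup of $U$ which acts trivially modulo the variables of smallest weight. A normal form for $N$ would be a subscheme which meets every orbit in exactly one point. There is none in characteristic $2$ for \eqref{doubleeq}, since the substitution $y\mapsto y+c_1$ fixes the equation. We look instead for a subscheme $X'$ of the space $X$ of equations such that $N\times X'\to X$ is finite and flat. This reduces the construction of $X/N$ to the quotient of an affine scheme by a finite flat groupoid. Because $N$ is graded, such a slice exists locally as soon as the stabilizer of the \emph{truncated} form is finite, the truncation being obtained by setting the variables of smallest weight equal to zero.

The key step is Proposition~\ref{stabilizerprop}, which proves this finiteness. The truncated form need not be quasi-smooth. However, the orbit of the origin under its stabilizer is smooth and stable under scaling. If this orbit has positive dimension, it must meet an orbifold stratum away from the origin, and this contradicts quasi-smoothness. We can then remove the weights one at a time, and finish with reductive invariant theory.

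The use of a grading to control a unipotent group is the basic idea of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK}; a version of their theorem over a Noetherian base is due to Modin \cite{Modin}. Quotients in stages appear in the work of Hoskins and Jackson \cite{HJ}, and flat slices in that of Keel and Mori \cite{KM}. Our stabilizers need be neither reduced nor flat, and we prove what we need directly. Over $\C$, the finiteness of the stabilizers in Theorem~\ref{maintheorem} ii) is known; see \cite{Bunnett} and \cite{Esser}. To our knowledge, the following points are new.
\begin{itemize}
 \item The moduli space is constructed, and shown to be affine, for every system of weights. This is new even over $\C$.
 \item The construction works over $\Z$, including the primes which divide the weights or the degree.
 \item Finite generation and the numerical criterion for \eqref{doubleeq} and \eqref{weiereq} are obtained for all $m$ and $e$ without inverting $2$ or $3$.
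\end{itemize}
We do not treat non-Cartier degrees, or toric varieties other than weighted projective spaces.

In Sect.~\ref{discsec} we show that $W$ is affine. Sect.~\ref{stabsec} contains the finiteness of unipotent stabilizers. In Sect.~\ref{quotsec} we construct the slices and the quotient by $U$. The two theorems are deduced in Sect.~\ref{modulisec}.

\section*{Notation and preliminaries}
The letter $k$ denotes an algebraically closed field of any characteristic. A polynomial is \emph{singular} at a point if it vanishes there together with all its partial derivatives. By \eqref{degreeeq}, every form of degree $d$ is singular at the origin. \emph{Scaling} refers to the action $t\cdot x=(t^{a_i}x_i)_i$ of $\Gm$. If a flat affine group scheme $H$ over $\Z$ acts on an affine scheme $X$, we write $X/H=\Spec\OO(X)^H$, and we write $[X/H]$ for the quotient stack.

\textbf{Blocks and truncations.}
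Let $b_1<\ldots<b_s$ be the distinct weights. The $n_j$ variables of weight $b_j$ form the \emph{block} $x^{(j)}$. We have
$$
 G=U\rtimes R,\qquad R=\GL(n_1)\times\ldots\times\GL(n_s),
$$
where $U$ consists of the substitutions $x_i\mapsto x_i+u_i$ with $u_i$ a form of degree $a_i$ in the variables of smaller weight.

Let $V_j$ and $U_j$ be defined like $V$ and $U$, using only the blocks $x^{(j)},\ldots,x^{(s)}$. Thus $V_1=V$, $U_1=U$ and $U_s=1$. Setting $x^{(j)}=0$ defines the \emph{truncation} $V_j\to V_{j+1}$ and a compatible split surjection $U_j\to U_{j+1}$. We denote the kernel of the latter by $N_j$. It consists of the substitutions in $U_j$ for which all $u_i$ lie in the ideal generated by $x^{(j)}$.

For a divisor $b$ of $d$, let $\A_{[b]}$ be the coordinate subspace belonging to the variables whose weight is divisible by $b$. It is the fixed locus of $\mu_b\subset\Gm$. Let $f_{[b]}$ be the restriction of $f$ to $\A_{[b]}$. If $l\geq j$, then $f_{[b_l]}$ only involves the blocks $x^{(j)},\ldots,x^{(s)}$. We can therefore define an open subscheme
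\begin{equation}\label{Vjeq}
 V_j^\circ=\{f\in V_j:\ f_{[b_l]}\text{ is quasi-smooth for all }l\geq j\}.
\end{equation}
Truncation maps $V_j^\circ$ into $V_{j+1}^\circ$.

\textbf{Known results on quotients.}
In (Q1) and (Q2), $Y$ is an affine scheme of finite type over $\Z$.
\begin{itemize}
 \item[(Q1)] Let $Y'\rightrightarrows Y$ be a finite locally free groupoid, and let $B$ be its ring of invariants. Then $B$ is finitely generated over $\Z$, and $[Y/Y']\to\Spec B$ is proper and bijective on geometric points. See \cite[Exp.~V, Thm.~4.1]{SGA3} and \cite[Sect.~5]{KM}.
 \item[(Q2)] Let a split reductive group scheme $H$ over $\Z$ act on $Y$. Then $\OO(Y)^H$ is finitely generated. The map $Y(k)\to(Y/H)(k)$ is surjective, and it identifies two points exactly when the closures of their orbits meet. If all stabilizers are finite, then $[Y/H]\to Y/H$ is proper and bijective on geometric points. See \cite{Seshadri} and \cite{Alper}, in particular \cite[Thm.~8.3.2]{Alper} for the last assertion.
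 \item[(Q3)] Let a reductive group over $k$ act on an affine $k$-scheme of finite type. If an orbit is closed, then the identity component of its reduced stabilizer is reductive \cite{Richardson}. Every point can be moved into the closed orbit in its orbit closure by taking the limit along a one-parameter subgroup. A point has closed orbit and finite stabilizer if and only if it has no limit along any non-trivial one-parameter subgroup. The last two statements are the Hilbert--Mumford criterion; see \cite[Chap.~2]{GIT} and \cite{Kempf}.
\end{itemize}

\section{The quasi-smooth locus}\label{discsec}
In this section we show that $W$ and the $V_j^\circ$ are affine. Over $\Q$ this follows from the existence of the resultant. At the primes dividing $d$ the Euler relation no longer expresses $f$ in terms of its derivatives, and we have to exclude components of $V\setminus W$ lying over such primes.

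\subsection{Two lemmas on forms of degree \texorpdfstring{$d$}{d}}
\begin{lemma}\label{restrictionlemma}
If $f$ is quasi-smooth, then so is $f_{[b_l]}$ for every $l$. Hence truncation maps $W$ into $V_j^\circ$ for every $j$.
\end{lemma}
\begin{proof}
Let $b=b_l$. If $b\nmid a_i$, then the degree $d-a_i$ of $\partial f/\partial x_i$ is not divisible by $b$, so this derivative vanishes on $\A_{[b]}$. Every singular point of $f_{[b]}$ is therefore a singular point of $f$.
\end{proof}

For a non-empty subset $J$ of $\{0,\ldots,n\}$, let $E_J\subset\Z_{\geq0}^J$ be the set of exponents of the monomials of degree $d$ in the variables $x_i$, $i\in J$.

\begin{lemma}\label{latticelemma}
The vectors $(1,\nu)$ with $\nu\in E_J$ span a direct summand of $\Z\times\Z^J$.
\end{lemma}
\begin{proof}
Put $d_i=d/a_i$. We show that these vectors span the saturated lattice
$$
 \Lambda=\Big\{(q,\nu)\in\Z\times\Z^J:\ \sum_{i\in J}\nu_i/d_i=q\Big\}.
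$$
Divide $\Lambda$ by the vectors belonging to the monomials $x_i^{d_i}$. The map $(q,\nu)\mapsto(\nu_i/d_i)_i$ identifies the quotient with the kernel of the summation map
$$
 \bigoplus_{i\in J}d_i^{-1}\Z/\Z\longrightarrow\Q/\Z.
$$
This kernel is generated by elements with exactly two non-zero entries $\alpha$ and $-\alpha$. Indeed, in the $p$-primary part one can use an index for which $d_i$ has maximal $p$-adic valuation to clear all other entries. Represent the two entries by $\alpha$ and $1-\alpha$ with $0<\alpha<1$. Then we see that such an element comes from a vector $(1,\nu)$ with $\nu\in E_J$.
\end{proof}

\subsection{The discriminant}
\begin{proposition}\label{discprop}
There is a primitive polynomial $\Delta\in\OO(V)$ such that $W=\{\Delta\neq0\}$. In particular $W$ is affine, and it has non-empty fibers over all primes. The schemes $V_j^\circ$ are affine as well.
\end{proposition}
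\begin{proof}
The complement $D=V\setminus W$ is closed, since weighted projective space is proper. In characteristic $0$, the Euler relation shows that $f\in D$ if and only if the partial derivatives of $f$ have a common non-trivial zero. After the substitution $x_i\mapsto x_i^{a_i}$ these derivatives become $n+1$ ordinary forms of positive degrees $d-a_i$ in $n+1$ variables. Hence $D_\Q$ is the zero set of their resultant \cite[Chap.~13]{GKZ}. The resultant does not vanish at $f=\sum x_i^{d/a_i}$, so it has a rational multiple $\Delta$ which is integral and primitive. The zero set of $\Delta$ in $V$ is the closure of $D_\Q$. It remains to show that $D_\Q$ is dense in $D$.

Let $T_J\subset\A^{n+1}_\Z$ be the torus of points whose non-zero coordinates are exactly those in $J$. Let $\Sigma_J\subset T_J\times V$ be the scheme of pairs $(x,f)$ such that $f$ is singular at $x$. Then $D$ is the union of the images of the $\Sigma_J$. Write $f=\sum c_\nu x^\nu$ and use the coordinates
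$$
 c'_\nu=c_\nu\prod_{i\in J}x_i^{\nu_i}
$$
on $T_J\times V$. The vanishing of $f$ and of the $x_i\,\partial f/\partial x_i$ with $i\in J$ reads
$$
 \sum_{\nu\in E_J}c'_\nu\,(1,\nu)=0.
$$
For $i\notin J$, the vanishing of $\partial f/\partial x_i$ reads $\sum c'_\nu=0$. This sum, which may be empty, runs over the monomials that are $x_i$ times a monomial in the variables of $J$. These groups of equations involve disjoint sets of coefficients. By Lemma~\ref{latticelemma}, $\Sigma_J$ is thus the product of $T_J$ and an affine space over $\Z$. Its generic fiber is dense, so its image lies in the closure of $D_\Q$.

For the last assertion, apply what we have proved to the variables of each $\A_{[b_l]}$. This shows that $V_j^\circ$ is the complement of a hypersurface in $V_j$.
\end{proof}

\section{Unipotent stabilizers}\label{stabsec}
The aim of this section is to show that a point of $V_{j+1}^\circ$ has finite stabilizer in $N_j$. For the induction it is convenient to allow inhomogeneous substitutions.

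Let $\Gamma_j$ be the group of substitutions $x_i\mapsto x_i+v_i$ of the variables in $x^{(j)},\ldots,x^{(s)}$, where $v_i$ is a polynomial in these variables all of whose terms have degree less than $a_i$. Constant terms are allowed. This is a unipotent algebraic group which acts on the affine space with coordinates $x^{(j)},\ldots,x^{(s)}$, and it is normalized by scaling. We put $\Gamma_{s+1}=1$.

\begin{proposition}\label{stabilizerprop}
Let $f\in V_j^\circ(k)$, and let $\tilde f$ be the sum of $f$ and of terms of degree less than $d$ in the same variables. Then the stabilizer of $\tilde f$ in $\Gamma_j(k)$ is finite.
\end{proposition}
\begin{proof}
We use descending induction on $j$, for all fields $k$ at once.

First let $\tilde f=f$. Let $H$ be the identity component of the reduced stabilizer of $f$. Since $f$ is homogeneous, $H$ is normalized by scaling. The orbit $O$ of the origin under $H$ is therefore a smooth, connected variety which is stable under scaling. Since $f$ is singular at the origin and is fixed by $H$, it is singular at every point of $O$.

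Suppose that $\dim O>0$. Then the tangent space of $O$ at the origin contains a non-zero vector of some weight $b=b_l$ with $l\geq j$. The group scheme $\mu_b$ is linearly reductive in every characteristic. Hence its fixed locus in $O$ is smooth, and the tangent space of the fixed locus is the space of $\mu_b$-invariant tangent vectors; see \cite[Prop.~A.8.10]{CGP}. It follows that $O\cap\A_{[b]}$ has positive dimension. Thus $f_{[b]}$ is singular at a point other than the origin, which contradicts \eqref{Vjeq}.

So $H$ fixes the origin. For the variables in the block $x^{(j)}$ the polynomials $v_i$ are constants, and we conclude that $H$ fixes these variables. If $j=s$, then $H$ is trivial. Otherwise let $K$ be an algebraic closure of the field $k(x^{(j)})$. Then $H(k)$ embeds into $\Gamma_{j+1}(K)$. As a polynomial over $K$, the form $f$ is the sum of its truncation, which lies in $V_{j+1}^\circ(K)$, and of terms of lower degree. By the induction hypothesis $H(k)$ is finite. Hence the stabilizer of $f$ is finite.

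For general $\tilde f$, consider the polynomials $\tilde f_t(x)=t^d\tilde f(t^{-1}\cdot x)$. They form a family over $\A^1$ with $\tilde f_0=f$. For $t\neq0$ the stabilizer of $\tilde f_t$ is conjugate to that of $\tilde f$. Since the dimension of the stabilizer is upper semicontinuous, the stabilizer of $\tilde f$ has dimension zero.
\end{proof}

We regard $V_{j+1}$ as the subspace of $V_j$ consisting of the forms which do not involve $x^{(j)}$.

\begin{corollary}\label{stabilizercor}
Let $j<s$. The stabilizer in $N_j(k)$ of any $f\in V_{j+1}^\circ(k)$ is finite.
\end{corollary}
\begin{proof}
Let $K$ be an algebraic closure of $k(x^{(j)})$. In an element of $N_j(k)$, every term of $u_i$ is divisible by a variable in $x^{(j)}$, and so has degree less than $a_i$ in the remaining variables. Hence $N_j(k)$ is a subgroup of $\Gamma_{j+1}(K)$, and Proposition~\ref{stabilizerprop} applies.
\end{proof}

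The stabilizer group scheme can be non-trivial. For example, the substitution $y\mapsto y+u$ fixes $y^2$ if and only if $2u=u^2=0$.

\section{The quotient by the unipotent radical}\label{quotsec}
In this section we construct $W/U$. We first record some formal properties of slices, and then produce slices for the groups $N_j$ from Corollary~\ref{stabilizercor}. All schemes in this section are affine and of finite type over $\Z$, and all group schemes are affine and smooth over $\Z$.

\subsection{Finite slices}
\begin{definition}
Let a group scheme $N$ act on $X$. A \emph{finite slice} is a closed subscheme $X'\subset X$ such that the action map $N\times X'\to X$ is finite, locally free and surjective. We call $X/N$ a \emph{coarse quotient} if $\OO(X)^N$ is finitely generated and $[X/N]\to X/N$ is proper and bijective on geometric points.
\end{definition}

If $X/N$ is a coarse quotient, then all stabilizers are affine and proper, hence finite. Moreover the fibers of $X(k)\to(X/N)(k)$ are the orbits, and the $N$-stable closed subsets of $X_k$ correspond bijectively to the closed subsets of $(X/N)_k$.

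\begin{lemma}\label{formallemma}
Let $N$ act on $X$.
\begin{enumerate}
 \item If there is a finite slice, then $X/N$ is a coarse quotient.
 \item The inverse image of a finite slice under an equivariant morphism is a finite slice.
 \item Let $X\to Z$ be an invariant morphism. Suppose that $Z$ is covered by affine open subsets whose inverse images in $X$ have coarse quotients. Then $X/N$ is a coarse quotient.
 \item Suppose that the action extends to $N\rtimes H$, and that $Y=X/N$ is a coarse quotient. Then $H$ acts on $Y$, and $[X/(N\rtimes H)]\to[Y/H]$ is proper and bijective on geometric points. If $Y/H$ is a coarse quotient, then so is $X/(N\rtimes H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The morphism $X'\to[X/N]$ is finite, locally free and surjective, because its base change to $X$ is the action map. Hence $[X/N]$ is the quotient of $X'$ by a finite locally free groupoid. Both rings of invariants are equal to the ring of functions on this stack, and (Q1) applies.

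ii) If $X_1\to X$ is equivariant and $X_1'$ is the inverse image of $X'$, then $N\times X_1'\to X_1$ is the base change of $N\times X'\to X$.

iii) The ring $\OO(X)^N$ is the kernel of an $\OO(Z)$-linear map $\OO(X)\to\OO(N\times X)$, so its formation commutes with localization on $Z$. All the required properties are local on $Z$.

iv) Invariants commute with the flat base change $H\to\Spec\Z$, so $H$ acts on $Y$. The base change of the morphism in question along the smooth cover $Y\to[Y/H]$ is $[X/N]\to Y$. The last assertion follows by composition.
\end{proof}

\subsection{Slices for the groups \texorpdfstring{$N_j$}{Nj}}
\begin{proposition}\label{sliceprop}
Let $j<s$. Every point $z\in V_{j+1}^\circ$ has an affine open neighborhood $Z$ whose inverse image in $V_j$ admits a finite slice for $N_j$.
\end{proposition}
\begin{proof}
The coordinates on $V_j$ and on $N_j$ are the coefficients of monomials in $f$ and in the $u_i$, respectively. Define the \emph{order} of such a coordinate to be the number of factors from $x^{(j)}$ in its monomial. This makes $\OO(V_j)$ and $\OO(N_j)$ into graded polynomial rings, and in this proof homogeneity refers to the order. The part of order $0$ of $\OO(V_j)$ is $\OO(V_{j+1})$, and all $r=\dim N_j$ coordinates on $N_j$ have positive order. If $\phi\in\OO(V_j)$ is homogeneous, then $\phi(u\cdot f)$ is homogeneous of the same order as a function of the pair $(u,f)$.

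Let $\kappa$ be the residue field of $z$. Let $B$ be the graded subalgebra of $\kappa[N_j]$ generated by the functions $u\mapsto\phi(u\cdot z)$, where $\phi$ runs through the coordinates of positive order. The ideal generated by these functions defines the stabilizer of $z$, so it has finite codimension by Corollary~\ref{stabilizercor}. By the graded Nakayama lemma, $\kappa[N_j]$ is a finite $B$-module. Hence $B$ has dimension $r$. Choose a homogeneous system of parameters for $B$, and lift it to homogeneous functions $\phi_1,\ldots,\phi_r$ of positive order on the inverse image $X\subset V_j$ of an affine neighborhood $Z$ of $z$.

Let $\psi_i\in\OO(Z)[N_j]$ be the function $(u,z')\mapsto\phi_i(u\cdot z')$. Over $z$, the only common zero of the $\psi_i$ is the identity of $N_j$. The $\psi_i$ are homogeneous, so this is an open condition on the base. After shrinking $Z$ it holds everywhere, and then the ideal $(\psi_1,\ldots,\psi_r)$ contains all monomials in $u$ of sufficiently large order.

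Let $X'\subset X$ be defined by $\phi_1=\ldots=\phi_r=0$. The map $(u,f)\mapsto(u^{-1},u\cdot f)$ identifies
$$
 P=\{(u,f)\in N_j\times X:\ \phi_1(u\cdot f)=\ldots=\phi_r(u\cdot f)=0\}
$$
with $N_j\times X'$, and it identifies the projection $P\to X$ with the action map. By homogeneity,
$$
 \phi_i(u\cdot f)=\psi_i+(\text{terms of lower order in }u).
$$
Thus every monomial in $u$ of large order is congruent to a combination of monomials of lower order, and $P\to X$ is finite. Since $P$ is defined by $r$ equations in $\A^r_X$ and has finite fibers, it is a relative complete intersection, and hence flat over $X$. The rank of $P\to X$ is locally constant. It is positive along $Z\subset X$, where the identity of $N_j$ solves the equations. The fibers of $X\to Z$ are connected, so the rank is positive everywhere.
\end{proof}

\begin{corollary}\label{stagecor}
Let $j<s$, let $N_j$ act on $X$, and let $X\to V_j$ be an equivariant morphism whose composition with the truncation has image in $V_{j+1}^\circ$. Then $X/N_j$ is a coarse quotient.
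\end{corollary}
\begin{proof}
The morphism $X\to V_{j+1}^\circ$ is invariant, and its target is affine by Proposition~\ref{discprop}. Now combine Proposition~\ref{sliceprop} with parts ii), i) and iii) of Lemma~\ref{formallemma}.
\end{proof}

\begin{theorem}\label{Utheorem}
$W/U$ is a coarse quotient.
\end{theorem}
\begin{proof}
Let $K_j$ be the kernel of $U\to U_j$. Then $K_1=1$, $K_s=U$ and $K_{j+1}=K_j\rtimes N_j$. We show by induction that $W/K_j$ is a coarse quotient. For $j=1$ this holds because $W$ is affine.

Assume it for some $j<s$. The truncation $W\to V_j$ is $K_j$-invariant, so it induces an $N_j$-equivariant morphism $W/K_j\to V_j$. Since $W\to W/K_j$ is surjective, Lemma~\ref{restrictionlemma} shows that the hypothesis of Corollary~\ref{stagecor} holds. Thus $(W/K_j)/N_j$ is a coarse quotient. By Lemma~\ref{formallemma} iv), so is $W/K_{j+1}$.
\end{proof}

\section{Moduli spaces}\label{modulisec}
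We now divide by the reductive part of the group. We treat the quasi-smooth forms first, and then the forms with a fixed truncation.

\subsection{Quasi-smooth hypersurfaces}
\begin{lemma}\label{toruslemma}
Suppose that $a_i+a_j<d$ for all $i\neq j$. Then no non-trivial torus in $G_k$ fixes a point of $W(k)$.
\end{lemma}
\begin{proof}
The diagonal torus is a maximal torus of $G_k$. After conjugation it therefore suffices to consider a form $f\in W(k)$ fixed by $x_i\mapsto t^{w_i}x_i$, where the integers $w_i$ are not all zero. Choose $j$ with $|w_j|$ maximal. Since $f$ is not singular at the $j$-th coordinate point, it contains a monomial $x_j^q$, or a monomial $x_j^qx_i$ with $i\neq j$. The first has $w$-weight $qw_j\neq0$. In the second we have $q\geq2$ by the hypothesis, so its $w$-weight $qw_j+w_i$ is also non-zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
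i) By Theorem~\ref{Utheorem}, the scheme $Y=W/U$ is of finite type over $\Z$. It carries an action of $R$, and $\OO(W)^G=\OO(Y)^R$. The $G$-orbits in $W_k$ and their closures correspond to the $R$-orbits in $Y_k$ and their closures. Hence i) follows from (Q2).

ii) Suppose that some point of $Y(k)$ has infinite stabilizer in $R(k)$. The same is then true for a point $y$ of the closed orbit in its orbit closure. By (Q3), the stabilizer of $y$ contains a non-trivial torus. Let $f\in W(k)$ lie over $y$. Since the fiber over $y$ is a single $U(k)$-orbit, the stabilizer of $f$ in $G(k)$ maps onto the stabilizer of $y$ in $R(k)$. A surjective homomorphism of linear algebraic groups maps maximal tori onto maximal tori. So $f$ is fixed by a non-trivial torus, contrary to Lemma~\ref{toruslemma}.

All stabilizers on $Y$ are therefore finite, and $Y/R$ is a coarse quotient by (Q2). By Lemma~\ref{formallemma} iv), the morphism $[W/G]\to M$ is proper and bijective on geometric points. In particular the diagonal of $[W/G]$ is proper and affine, hence finite. By \cite{KM} the stack has a coarse moduli space $M'$. The morphism $M'\to M$ is proper and quasi-finite, hence finite, and it induces an isomorphism on global functions. Thus $M'=M$.
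\end{proof}

As an application we obtain an analog of the criterion that an elliptic curve has potentially good reduction if and only if its $j$-invariant is integral. It holds in every residue characteristic.

\begin{corollary}
Under the hypothesis of Theorem~\ref{maintheorem} ii), let $J_1,\ldots,J_q$ generate $\OO(W)^G$. Let $K$ be a complete discretely valued field, and let $f\in W(K)$. Then $J_1(f),\ldots,J_q(f)$ are integral if and only if, over some finite extension of $K$, the form $f$ is $G$-equivalent to an integral form with quasi-smooth reduction.
\end{corollary}
\begin{proof}
The ``if'' part is clear. Conversely, if the $J_i(f)$ are integral, then they define a point of $M$ over the valuation ring of $K$. By \cite[Thm.~2.7]{EHKV} there is a finite surjective morphism from a scheme to $[W/G]$, and this scheme is finite over $M$. Hence, after a finite extension of $K$, the point of $[W/G]$ given by $f$ extends over the valuation ring. The extension consists of a $G$-torsor with an equivariant morphism to $W$. Since $G$ is smooth, the torsor becomes trivial after a further finite extension, and a section gives the required form.
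\end{proof}

\subsection{Projective moduli spaces}\label{projectivesec}
Assume that $s\geq2$ and $n_1\geq2$, and fix a form $F\in V_2^\circ(\Z)$. Let $V_F\subset V$ be the affine space of all forms with truncation $F$. The group $N=N_1$ and the group $\GL(n_1)$ act on $V_F$. Put
$$
 H=N\rtimes\SL(n_1),\qquad I=\OO(V_F)^H.
$$
The scalars in $\GL(n_1)$ define a grading on $I$ with $I_0=\Z$. We call $f\in V_F(k)$ \emph{semistable} if some homogeneous element of $I$ of positive degree is non-zero at $f$. We call $f$ \emph{stable} if its $H$-orbit is closed and its stabilizer is finite.

By Corollary~\ref{stagecor}, $Y=V_F/N$ is a coarse quotient. The next lemma transfers the Hilbert--Mumford criterion from $Y$ to $V_F$.

\begin{lemma}\label{limitlemma}
Let $f\in V_F(k)$ have image $y\in Y(k)$. Let $\lambda$ be a one-parameter subgroup of $\SL(n_1)_k$ such that $y_0=\lim_{t\to0}\lambda(t)y$ exists. Then $\lambda$ fixes a point of $V_F(k)$ over $y_0$. For any such point $f_0$ there is a $u\in N(k)$ with $\lim_{t\to0}\lambda(t)uf=f_0$.
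\end{lemma}
\begin{proof}
Let $B=N_k\rtimes\Gm$ act through $\lambda$. The fiber over $y_0$ is a single $N$-orbit and is stable under $B$. The stabilizer in $B$ of a point of this fiber therefore maps onto $\Gm$, and so it contains a maximal torus of $B$. These tori are conjugate under $N(k)$, which gives the first assertion.

The second assertion is clear if $y=y_0$, so assume that $y\neq y_0$. Let $r=\dim N$. The closure $C$ of $Bf$ is irreducible of dimension $r+1$, and it is the inverse image of the curve $\lambda(\Gm)y\cup\{y_0\}$. The orbit $Nf_0$ is smooth of dimension $r$. Choose $r$ eigenfunctions of $\lambda$ on $(V_F)_k$ which vanish at $f_0$ and restrict to local coordinates on $Nf_0$ at $f_0$. Let $C'$ be an irreducible component through $f_0$ of their zero set in $C$.

Then $C'$ is stable under $\lambda$ and has dimension at least $1$, and $f_0$ is an isolated point of its fiber over $y_0$. Hence $C'$ is a curve which is not contained in that fiber. It follows that $C'$ contains a point $uf$ over $y$, and that it is the closure of the $\lambda$-orbit of $uf$. So $f_0$ is the limit of $\lambda(t)uf$ for $t\to0$ or for $t\to\infty$. In the second case $t\mapsto\lambda(t)y$ would extend to a non-constant morphism from $\P^1$ to the affine scheme $Y_k$, which is impossible.
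\end{proof}

\begin{theorem}\label{projectivetheorem}
Let $F$, $H$ and $I$ be as above, and let $f\in V_F(k)$.
\begin{enumerate}
 \item The ring $I$ is finitely generated, and $\Proj I$ is flat and projective over $\Z$. Every $k$-point of $\Proj I$ is the image of a semistable form. Stable forms are semistable, and two of them have the same image if and only if they are equivalent under $N\rtimes\GL(n_1)$.
 \item The form $f$ is not semistable if and only if $\lim_{t\to0}\lambda(t)uf=F$ for some $u\in N(k)$ and some one-parameter subgroup $\lambda$ of $\SL(n_1)_k$.
 \item The form $f$ is not stable if and only if $\lim_{t\to0}\lambda(t)uf$ exists for some $u\in N(k)$ and some non-trivial $\lambda$.
 \item If $a_i+a_j<d$ for all $i\neq j$, then every quasi-smooth $f$ is stable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $y$ and $y_F$ be the images of $f$ and $F$ in $Y(k)$. The point $y_F$ is fixed by $\SL(n_1)$, and all invariants of positive degree vanish at it. By (Q2), $f$ is semistable if and only if $y_F$ is not in the closure of the $\SL(n_1)$-orbit of $y$. Since $Y$ is a coarse quotient, $f$ is stable if and only if $y$ has closed orbit and finite stabilizer. In that case $y\neq y_F$, so $f$ is semistable.

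i) We have $I=\OO(Y)^{\SL(n_1)}$, which is finitely generated by (Q2) and is torsion free. The $k$-points of $\Proj I$ are the orbits of the scalars on the $k$-points of $\Spec I$ other than the vertex. The remaining assertions now follow from (Q2).

ii) and iii) If $\lambda(t)uf$ has a limit, then $\lambda(t)y$ tends to the image of that limit. The converse is Lemma~\ref{limitlemma}, in which we may take $f_0=F$ if $y_0=y_F$. Both statements therefore follow from (Q3), applied to $Y_k$.

iv) The function $h\mapsto\Delta(hf)$ has no zeros on $H_k$, and $H_k$ has no non-constant invertible functions. So $\Delta$ is a non-zero constant on the orbit of $f$, and the closure of this orbit lies in $W_k$. All stabilizers on $W_k$ are finite by Theorem~\ref{maintheorem} ii). Hence all orbits in the closure have the same dimension, and the orbit of $f$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{secondtheorem}]
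Give the coordinates of $\P^m$ weight $1$. For \eqref{doubleeq}, give $y$ weight $e$, and take $d=2e$ and $F=y^2$. For \eqref{weiereq}, give $x$ and $y$ the weights $2e$ and $3e$, and take $d=6e$ and $F=y^2-x^3$. The restrictions of $F$ which occur in \eqref{Vjeq} are $y^2$ and $-x^3$, each regarded as a form in one variable. They are quasi-smooth in every characteristic, so $F\in V_2^\circ(\Z)$.

In both cases $V_F$ is the space of equations, $N_1$ is the given group of substitutions, and $a_i+a_j<d$ for $i\neq j$. An isomorphism of equations may also rescale $y$, respectively $x$ and $y$. Over $k$ this has the same effect as a scalar in $\GL(m+1)$, so the isomorphism classes are the orbits of $N\rtimes\GL(m+1)$. The first part of the theorem now follows from Theorem~\ref{projectivetheorem} i) and iv).

Let $m=1$. A non-trivial one-parameter subgroup of $\SL(2)$ is diagonal in suitable coordinates. Along it, a binary form of degree $\delta$ tends to zero if and only if it vanishes to order $>\delta/2$ at the corresponding point of $\P^1$, and it has a limit if and only if it vanishes there to order $\geq\delta/2$. Thus the second part follows from Theorem~\ref{projectivetheorem} ii) and iii).
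\end{proof}

\end{document}
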